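\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ks}{\mathfrak{ks}}
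\newcommand{\Lop}{\Lambda^{\rm op}}
\newcommand{\tS}{\widetilde S}
\newcommand{\hS}{\widehat S}
\newcommand{\hL}{\widehat L}
\newcommand{\hw}{\hat w}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\KS}{\operatorname{KS}}

\title[Seidel elements and the closed-open map]
{Seidel elements and the closed-open map of an invariant Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a relatively spin Lagrangian in a closed symplectic
manifold, preserved by a loop of Hamiltonian diffeomorphisms. We show
that the closed-open map sends the Seidel element of the loop to the
exponential of a Hochschild class defined by a two-parameter family of
discs on $L$. No positivity is assumed. Along the way we prove the
degeneration formula conjectured by Gonz\'alez and Iritani, with a
necessary sign correction. We also prove the conjecture of
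Chan-Lau-Leung-Tseng that, for every compact toric manifold, the
Kodaira-Spencer map sends the Seidel elements of the toric divisors to
monomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed symplectic manifold and let $\phi$ be a loop of
Hamiltonian diffeomorphisms preserving a Lagrangian $L$. The loop has a
Seidel element $S$ in quantum cohomology \cite{Se}. The closed-open map
$\fq$ takes $S$ to the Hochschild cohomology of the
$A_\infty$-algebra of $L$ \cite{FOOO,AFOOO}. The purpose of this paper
is to compute $\fq(S)$.

Gonz\'alez and Iritani \cite{GI} considered the case where $M$ is
projective and simply connected and $\phi$ comes from a
$\C^\times$-action. They conjectured a degeneration formula for counts
of holomorphic disc sections. From it they deduced
\begin{equation}\label{eq:GI}
z^{\alpha_0}=\langle \hS^{(2)},dW\rangle+\tS^{(0)},
\qquad \KS(\tS)=[z^{\alpha_0}].
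\end{equation}
Here $W$ is the potential function of $L$, $\alpha_0$ is the maximal
disc class, $\tS=\tS^{(0)}+\tS^{(2)}$ is the normalized Seidel element,
$\hS^{(2)}$ lifts $\tS^{(2)}$ to $H^2(M,L)$, and $\KS$ is the
Kodaira-Spencer map to the Jacobi algebra of $W$. Besides the
conjecture, they need four conditions:
\begin{itemize}
\item[(i)] every non-constant stable disc on $L$ has positive Maslov index;
\item[(ii)] the maximal fixed component is a divisor with normal weight $-1$;
\item[(iii)] $c_1(M)$ is semi-positive;
\item[(iv)] the stable sections of vertical Chern number $-1$ that define
$S$ do not meet $L$ in the reference fibre.
\end{itemize}

Our main result needs neither the conjecture nor these conditions. To a
loop $\phi$ preserving $L$ we attach a topologically nilpotent
Hochschild class $\kappa(\phi)$ of degree zero
(Definition~\ref{def:kappa}). It is defined by discs in $(M,L)$ alone.
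Its leading term is the map $H^*(L)\to H^{*-1}(L)$ given by integration
along the orbits of $\phi$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $M$ be a closed connected symplectic manifold, $L$ a closed
connected relatively spin Lagrangian, and $\phi$ a Hamiltonian loop
preserving $L$. Then
\[
\fq(S)=\exp\kappa(\phi)
\]
in Hochschild cohomology, to every order in the sense of
Convention~\ref{conv}. For a circle action this reads
\[
\fq(\tS)=\epsilon\, z^{\alpha_0}\exp\kappa(\phi),
\]
where $\epsilon=\pm1$ is determined by the relative spin structure
(\S\ref{ss:seidel}).
\end{theorem}

For circle actions we obtain the following.

\begin{theorem}[Theorem \ref{thm:conj}, Corollary \ref{cor:HF},
Theorem \ref{thm:KS}]\label{thm:B}\
\begin{enumerate}
\item The degeneration formula \cite[Conjecture 3.17]{GI} holds after
inserting signs that depend on the relative spin structure. It can fail
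without them.
\item Let $\phi$ be a Hamiltonian circle action on a closed symplectic
manifold, and suppose that {\rm(i)} holds for an invariant almost
complex structure. Then $\tS$ maps to $\epsilon z^{\alpha_0}\cdot1$ in
the Floer cohomology of $L$.
\item For a $\C^\times$-action on a projective manifold, conditions
{\rm(i)--(iii)} imply \eqref{eq:GI} for some lift $\hS^{(2)}$, with
$\epsilon z^{\alpha_0}$ in place of $z^{\alpha_0}$.
\end{enumerate}
\end{theorem}

For a toric manifold $X$, let $\tS_j$ be the normalized Seidel element
of the rotation around the $j$-th toric divisor. Let $z_j$ be the
monomial of the corresponding basic disc, and let
$\ks\colon QH(X)\to\Jac(W)$ be the isomorphism of Fukaya-Oh-Ohta-Ono
\cite{T3}. Chan-Lau-Leung-Tseng proved that $\ks(\tS_j)=[z_j]$ when
$c_1(X)$ is semi-positive, and conjectured it in general
\cite[\S6]{CLLT}.

\begin{theorem}[Theorem \ref{thm:toric}]\label{thm:C}
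For every compact toric manifold, $\ks(\tS_j)=[z_j]$ for all $j$.
\end{theorem}

The proof of Theorem~\ref{thm:A} has two steps. In \S\ref{s:deg} we
carry out the degeneration proposed in \cite{GI}. We realize it inside
a moduli space of ordinary stable discs in the Seidel fibration, and
find that $\fq(S)$ counts sections of a twisted bundle over the disc.
In \S\ref{s:exp} we untwist that bundle. During the untwisting the
count satisfies the linear differential equation
$\partial_rP=P\cup\kappa$ up to coboundaries, which produces the
exponential.

We end with a comparison to earlier work. In the monotone case
Charette and Cornea \cite{CC} identified $\fq(S)$ with the natural
transformation induced by $\phi$. Our first step is an analogue of
their theorem. Tonkonog \cite{To} used it to compute the length zero
part of $\fq(S)$ and a piece of the length one part, again for monotone
$L$. He includes the spin sign, which he credits to J.~Smith, and he
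works over any field, whereas we work over $\R$. To our knowledge the
formula for all lengths is new even in the monotone case. The view of
$\kappa$ as a logarithm of the Seidel element is suggested by Teleman's
programme \cite{Te} and by the equivariant potentials of
\cite{KLZ,LLL}. Our handling of the sphere bubble follows the proof
that $\ks$ is multiplicative \cite{T3}. We rely throughout on the
Kuranishi theory of Fukaya-Oh-Ohta-Ono, in the form recalled in
\S\ref{ss:data}. Bulk deformations are not treated.

\section{Preliminaries}

Throughout, $(M,\omega)$ and $L$ are as in Theorem~\ref{thm:A}. We fix
an orientation and a relative spin structure on $L$, with background
class $w\in H^2(M;\Z/2)$, and a compatible almost complex structure
$J$.

\subsection{The closed-open map}\label{ss:CO}

Let $\Lop$ be the ring of real series $\sum c_\beta z^\beta$, indexed
by $\beta\in H_2(M,L;\Z)$, with finitely many terms below each value of
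the area $\omega(\beta)$. The degree of $z^\beta$ is the Maslov index
$\mu(\beta)$. Let $\cM_{k+1,\ell}(\beta)$ be the moduli space of stable
discs with boundary markings $x_0,\dots,x_k$ and $\ell$ interior
markings; we omit $\ell$ when it is zero.

Pulling back forms at $x_1,\dots,x_k$ and pushing forward at $x_0$
defines a strictly unital curved $A_\infty$-structure
$\fm=\sum\fm_{k,\beta}z^\beta$ on
$C=\Omega(L)\widehat\otimes\Lop$ \cite{Fu,AFOOO}. We use Koszul signs
for the shifted degree, with $\fm_{1,0}=d$ and
$\fm_{2,0}(a,b)=(-1)^{|a|}a\wedge b$.

Let $(A,\mathbf m)$ be another such algebra, with a strict morphism
$\rho\colon A\to C$. A \emph{cochain} in $CC^*(A,C)$ is a series
$g=\sum g_{k,\beta}z^\beta$, where $g_{k,\beta}$ is a $k$-linear map
with values in $\Omega(L)$. Write $\fm\{g\}$ and $\fm\{g,h\}$ for the
sums of all ordered insertions of $g$, or of $g$ and $h$, into $\fm$.
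The remaining inputs pass through $\rho$. The Hochschild differential
and product are
\[
\delta g=\fm\{g\}+(-1)^{|g|}g\{\mathbf m\},\qquad
g\cup h=(-1)^{|g|}\fm\{g,h\}.
\]
They satisfy the Leibniz rule. We write $HH^*(C)$ for the cohomology
when $A=C$.

Choose $\hbar>0$ so that $2\hbar$ is less than the area of any
non-constant disc or sphere in $M$, for the compact family of almost
complex structures used in \S\ref{ss:kappa}. The \emph{weight} of
$g_{k,\beta}z^\beta$ is $k\hbar+\omega(\beta)$. Cochains are required
to have finitely many terms below each weight. Let $F^a$ consist of
those of weight at least $a$. Then $F^a\cup F^b\subset F^{a+b}$. The
part of $\delta$ induced by $d$ preserves weight, and the rest of
$\delta$ raises it.

The spaces $\cM_{k+1,1}(\beta)$ define a chain map
$\fq\colon\Omega(M)\to CC^*(C,C)$, the \emph{closed-open map}. The
class of $\fq(1)$ is the unit \cite[Theorem 3.8.32]{FOOO},
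\cite{AFOOO}. We leave the constant discs unperturbed, so that
$\fq(a)_{0,0}=a|_L$.

\begin{convention}\label{conv}
Compatible perturbations are chosen for finitely many moduli spaces at
a time. All our cochains lie in $F^{-c}$, for a constant $c$ that
depends only on the geometric data. An identity in $HH^*(C)$ means the
following. For every $N$, once perturbations are chosen up to a
sufficiently large weight, the identity holds in the cohomology of
$F^{-c}/F^N$. Identities in Floer cohomology are read in the same way.
\end{convention}

Hochschild cohomology can be computed with normalized cochains, those
that vanish whenever an input is $1$. For a weak bounding cochain $b$,
the assignment $g\mapsto\sum_kg_k(b,\dots,b)$ on normalized cochains
gives the usual ring homomorphism $HH^*(C)\to HF^*(L,b)$. Under
condition (i), $\fm_0$ is a multiple of $1$ and we can take $b=0$. We
then write $HF^*(L)$ for the Floer cohomology and put
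\[
W=\sum_{\mu(\beta)=2}n_\beta z^\beta,\qquad
dW=\sum_{\mu(\beta)=2}\beta\otimes n_\beta z^\beta,
\]
where $n_\beta$ is the degree of $\ev_0\colon\cM_1(\beta)\to L$.

\subsection{Seidel elements}\label{ss:seidel}

Let $\phi=\{\phi_\theta\}_{\theta\in\R/\Z}$ be a Hamiltonian loop with
$\phi_0=\mathrm{id}$ and $\phi_\theta(L)=L$. Form $\pi\colon E\to\PP^1$
by gluing $M\times\C$ to $M\times(\{|\zeta|>2\}\cup\{\infty\})$ through
\[
(p,\zeta)\mapsto(\phi_{-\theta}(p),\zeta),\qquad
\zeta=|\zeta|e^{2\pi i\theta}.
\]
The copies of $L$ form a subbundle $E_L$. We identify $M$ with the
fibre over $1$.

\begin{lemma}\label{lem:top}
The map $H_2(M,L;\Z)\to H_2(E,E_L;\Z)$ is an isomorphism. The relative
spin structure of $L$ extends uniquely to one on the vertical tangent
bundle of $E_L$, relative to $E$.
\end{lemma}

\begin{proof}
For a Hamiltonian loop, the sweep $H_1(M;\Z)\to H_2(M;\Z)$ vanishes by
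\cite{AMS}. Since $L$ is connected, $H_0(M,L)=0$ and
$H_1(M)\to H_1(M,L)$ is onto. The Wang sequence now gives the
isomorphism, with coefficients in $\Z$ or $\Z/2$. It also shows that
$w$ extends to $E$.

On $E_L$, an extension of $w$ and the vertical class $w_2$ differ by a
class that vanishes on $L$. Such a class is pulled back from $\PP^1$,
so we can correct the extension. Thus relative spin structures on
$(E,E_L)$ exist. Up to stable conjugacy they form a torsor over
$H^2(E,E_L;\Z/2)\cong H^2(M,L;\Z/2)$ \cite[\S8.1]{FOOO}. Exactly one
restricts to the given structure.
\end{proof}

Let $\hw\in H^2(E;\Z/2)$ be the background class of this extension. For
$\sigma\in H_2(E;\Z)$, let $[\sigma]\in H_2(M,L;\Z)$ be its image under
Lemma~\ref{lem:top}. Then $\mu([\sigma])=2c_1^{\rm vert}(\sigma)$.

Choose an almost complex structure $J_E$ on $E$ for which $\pi$ is
holomorphic, which is compatible on the fibres, and which equals
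$J\oplus i$ over $|\zeta|\le2$. Normalize the Hamiltonian of $\phi$ to
vanish on $L$. This gives a closed extension $\Omega$ of $\omega$ that
vanishes on $E_L$ and equals $\omega$ over $|\zeta|\le2$. For large
$K$, the form $\Omega+K\pi^*\omega_{\PP^1}$ tames $J_E$. Hence
$\omega([\sigma])$ is bounded below on classes of holomorphic sections,
and only finitely many such classes lie below each level.

For a section class $\sigma$, let $\cM_{\rm S}(\sigma)$ be the space of
stable spheres in class $\sigma$ with three markings, lying over $0$,
$\infty$ and $1$. Let $S_\sigma$ be the closed form on $M$ obtained by
pushing $1$ forward at the last marking. By the divisor axiom, the
first two markings do not affect its class. The \emph{Seidel element}
is $S=\sum S_\sigma q^\sigma$. We regard it as an element of
$H^*(M)\widehat\otimes\Lop$ through
\begin{equation}\label{eq:novikov}
q^\sigma\mapsto(-1)^{\hw(\sigma)}z^{[\sigma]}.
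\end{equation}
It has degree zero, and it equals $1$ for the constant loop
\cite{Se,Mc}.

Suppose that $\phi$ is a circle action. A point of the maximal fixed
component defines a section class $\sigma_0$, and one writes
$S=q^{\sigma_0}\tS$. Take a path $\gamma$ from that point to $L$, and
let $\alpha_0$ be the class of the disc
$se^{2\pi i\theta}\mapsto\phi_{-\theta}(\gamma(s))$. The section
$\sigma_0$ is homotopic to one that is constant, with value
$\gamma(1)$, over $|\zeta|\le2$ and traces the oppositely oriented disc
elsewhere. So $[\sigma_0]=-\alpha_0$, and \eqref{eq:novikov} gives
\begin{equation}\label{eq:eps}
\tS=\epsilon\,z^{\alpha_0}S,\qquad \epsilon:=(-1)^{\hw(\sigma_0)}.
\end{equation}

\subsection{Perturbation data}\label{ss:data}

We use the following results.
\begin{itemize}
\item[(K1)] \emph{Obstruction bundle data} assign to each stable disc
$\mathbf u$, and to each nearby smooth map $u$, a finite-dimensional
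space $\E_{\mathbf u}(u)$ of $(0,1)$-forms. They are subject to
smoothness, transversality, semi-continuity, invariance and effectivity
conditions \cite[Definition 5.1]{D1}. Such data exist, and the
equations $\bar\partial u\in\E_{\mathbf u}(u)$ define a Kuranishi
structure with corners \cite[Theorems 7.1 and 11.2]{D1}. If the spaces
split as direct sums across a boundary node, then the corresponding
face is a fibre product. The same holds in families over a manifold
with corners \cite{D2}.
\item[(K2)] A CF-perturbation for which a map is strongly submersive
defines a push-forward of forms along that map. It satisfies Stokes'
formula and the composition formula for fibre products
\cite[Theorems 9.26 and 10.20]{K1}.
\item[(K3)] On a collared Kuranishi space, thickenings and
CF-perturbations given compatibly on the boundary and corners extend to
the interior, preserving strong submersivity of a given weakly
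submersive map \cite[Propositions 17.46 and 17.58]{K2}.
\end{itemize}

By \emph{data} on a moduli space we mean obstruction bundle data on an
outer collaring of it, together with a CF-perturbation of a thickening.
The obstruction spaces may depend on the collar coordinates. The output
evaluation map must be strongly submersive, jointly with the parameters
when we push forward in a family. The next lemma is the outer collar
method of \cite{Lin}.

\begin{lemma}\label{lem:ext}
Let $\cX$ be a moduli space of stable discs as in {\rm(K1)}, possibly
in a family or cut by transverse constraints. Suppose that data are
given on its faces and agree on its corners. After adding an outer
collar, they extend to data on $\cX$. The operators defined by the
faces are unchanged.
\end{lemma}

\begin{proof}
Give $\cX$ the collars that its faces already have, and choose any
obstruction bundle data $\E^{\rm in}$ on it. Now attach a further
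collar, that is, a cube $[-1,0]^m$ along each corner of codimension
$m$. Let $s$ be the least cube coordinate, with $s=0$ on $\cX$.

Near a point with $s<0$, all points project to one face of $\cX$. The
given obstruction spaces $\E^\partial$ are therefore defined there, and
they are unambiguous by the corner hypothesis. Use $\E^{\rm in}$ where
$s>-1/3$, use $\E^\partial$ where $s<-2/3$, and use their sum in
between. A small perturbation of $\E^{\rm in}$ makes the sum direct, as
in \cite[\S11]{D1}. Transversality is inherited from either summand.
Semi-continuity holds because the middle region is closed.

By (K1) we get a Kuranishi structure, which along the outer boundary is
the collaring of the given one. Apply (K3). On the new collars of the
faces all data are pulled back from lower-dimensional spaces, so these
collars contribute nothing to the push-forwards.
\end{proof}

We apply the lemma by induction on weight, since the faces coming from
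disc bubbles involve only spaces of lower weight or spaces treated
earlier. For example, applied to $[0,1]\times\cM_{k+1,1}(\beta)$ it
shows that, for fixed $\fm$, the class of $\fq(a)$ does not depend on
the data.

In what follows the target fibres holomorphically over $\PP^1$, and the
projected curves are unobstructed. We then take all obstruction spaces
tangent to the fibres. This is possible because in \cite[\S11]{D1} they
arise by parallel transport from finitely many spaces covering
cokernels. We choose those spaces vertical and use a connection that
preserves the vertical bundle. Every map in a Kuranishi chart then has
a holomorphic projection.

The virtual tangent space is the sum of the vertical index, the
deformations of the domain, and the parameters. We orient it as for
$\cM_{k+1,\ell}(\beta)$, using Lemma~\ref{lem:top}. The faces then
enter Stokes' formula with the same signs as for $\fq$ and its
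one-parameter version.

\section{Degeneration formula}\label{s:deg}

\subsection{A degenerating family of discs}

Put $\hL=L\times S^1\subset M\times\C\subset E$. This is a Lagrangian
contained in $E_L$. Consider stable discs
$u\colon(\Sigma,\partial\Sigma)\to(E,\hL)$ of class
$\beta\in H_2(E,E_L)$, with boundary markings $x_0,\dots,x_k$ and
interior markings $y_0,y_\infty$. We require that $f=\pi\circ u$ have
degree one over each hemisphere and that
\begin{equation}\label{eq:constraints}
f(y_0)=0,\qquad f(y_\infty)=\infty,\qquad f(x_0)=1.
\end{equation}
Let $\cN^\C_k(\beta)$ consist of those maps for which
$(\Sigma;x_0,y_0,y_\infty)$ stabilizes to $(\D;1,0,t)$ with
$|t|\le1/2$. Here $t=0$ means that $y_0$ and $y_\infty$ lie on a sphere
bubble. Let $\cN_k(\beta)$ be the part where $t\in[0,1/2]$.

For $t\ne0$, let $v\colon\Sigma\to\D$ be the stabilization map. The
function $f$ has one zero and one pole, and modulus one on the
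boundary. Therefore
\begin{equation}\label{eq:ft}
f=f_t(v)=\frac{v}{B_t(v)},\qquad
B_t(v)=\frac{1-\bar t}{1-t}\cdot\frac{v-t}{1-\bar tv}.
\end{equation}
So $u$ is a stable section of $f_t^*E$ over $\D$.

For $t=0$, the map $f$ is an isomorphism on one sphere and constant on
all other components. That sphere is joined to the discs by a chain of
spheres, and both the chain and the discs lie over $1$. Cutting at a
node of the chain gives a point of
\[
\cZ_k(\beta)=\bigsqcup_{[\sigma]+\alpha=\beta}
\cM_{\rm S}(\sigma)\times_M\cM_{k+1,1}(\alpha).
\]

In both cases $f$ is unobstructed, because $f^*T\PP^1$ has non-negative
degree on each component. Its space of infinitesimal deformations has
real dimension five. A deformation vanishing at $y_0$, $y_\infty$ and
$x_0$ is zero. Hence \eqref{eq:constraints} is transverse, and the
description of $f$ above remains valid in Kuranishi charts.

Apart from $|t|=1/2$, the faces of $\cN_k^\C(\beta)$ come from discs
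bubbling off in a fibre over $S^1$. Since $J_E$ is a product there,
these faces are
\begin{equation}\label{eq:faces}
\cN^\C_{k_1}(\beta_1)\times_L\cM_{k_2+1}(\beta_2)
\quad\text{and}\quad
\cM_{k_1+1}(\beta_1)\times_L\cN^\C_{k_2}(\beta_2).
\end{equation}
In the second type the bubble carries $x_0$. All boundary evaluations
are composed with $\hL\to L$. By Lemma~\ref{lem:ext} we choose data on
$\cN_k^\C(\beta)$ that restrict on \eqref{eq:faces} to fibre products
with the data defining $\fm$. Let $P^\phi\in CC^0(C,C)$ be the cocycle
defined by the fibres over $t=1/2$.

\subsection{The formula for cochains}

\begin{proposition}\label{prop:deg}
There is a cochain $\eta$ with
\[
\fq(S)-P^\phi=\delta\eta,
\]
such that $\eta_{k,\beta}=0$ whenever $\cN_k(\beta)$ is empty.
\end{proposition}

\begin{proof}
We first make $\cN_k(\beta)$ a Kuranishi space with corners. Consider a
point with $t=0$ whose chain has $m\ge1$ nodes, with smoothing
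parameters $s_1,\dots,s_m\in\C$. In a chart,
\[
t=h\,s_1\cdots s_m
\]
with $h$ nowhere zero. Take the real oriented blow-up along each
$\{s_i=0\}$. Its coordinates are $\arg s_i$ and the radial coordinate
$-1/\log|s_i|$ used for the smooth structure of the chart. Coordinate
changes multiply each $s_i$ by a nowhere vanishing function, so they
lift to the blow-up. There the function
$\arg t=\arg h+\sum\arg s_i$ is a submersion on every corner. Its zero
set gives the required structure on the blow-up of $\cN_k(\beta)$.

We use the perturbation pulled back from $\cN_k^\C(\beta)$. We choose
the latter so that $(\arg t,\ev_0)$ is strongly submersive on the
blow-up, and $\ev_0$ is strongly submersive on the fibre over $1/2$.
These are open conditions. They hold on the faces \eqref{eq:faces} by
induction. In the interior they hold if the parameter spaces of the
perturbation surject onto the obstruction spaces, which we may arrange.

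The new faces are the loci $|s_i|=0$. On such a face, $\arg s_i$ is
determined by the equation $\arg t=0$. Away from the corners, the
blow-down therefore maps the face diffeomorphically to the branch
$\{s_i=0\}$. These branches are exactly the charts of $\cZ_k(\beta)$.
So integration over the new faces equals integration over
$\cZ_k(\beta)$, with the data induced from $\cN_k^\C(\beta)$.

Next we compare orientations. The orientation of a disc is defined by a
stable trivialization of the Lagrangian tangent bundle along its
boundary. Attaching a sphere of class $\sigma$ changes the
trivialization given by the relative spin structure by $\hw(\sigma)$,
and such a change reverses the orientation \cite[\S8.1]{FOOO}. The
smoothing parameters have their complex orientation. Hence the
orientation induced on the summand $(\sigma,\alpha)$ of $\cZ_k(\beta)$
is $(-1)^{\hw(\sigma)}$ times the fibre product orientation.

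Let $P^\cZ$ be the cochain defined by $\cZ_k(\beta)$ with these data
and orientations. Apply (K2) to the blow-up of $\cN_k(\beta)$. The
faces \eqref{eq:faces} and the exterior derivative give the terms of
$\delta$. We obtain $P^\cZ-P^\phi=\delta\eta'$, where $\eta'$ is, up to
sign, the cochain defined by the blow-up.

There are also fibre product data on $\cZ_k(\beta)$. They are built
from data on the closed spaces $\cM_{\rm S}(\sigma)$, submersive over
$M$, and from the data defining $\fq$. By the composition formula they
define the cochain
\[
\sum_\sigma(-1)^{\hw(\sigma)}z^{[\sigma]}\,\fq(S_\sigma)=\fq(S).
\]
The only faces of $\cZ_k(\beta)$ come from disc bubbles, and both
systems of data are compatible with $\fm$ there. Apply
Lemma~\ref{lem:ext} and (K2) to $[0,1]\times\cZ_k(\beta)$, with the two
systems at the two ends. This gives $\fq(S)-P^\cZ=\delta\eta''$. Put
$\eta=\eta'+\eta''$. If $\cN_k(\beta)$ is empty then so is
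$\cZ_k(\beta)$, and $\eta_{k,\beta}=0$.
\end{proof}

For the constant loop, the proposition shows that $P^{\rm id}$ is
cohomologous to $\fq(1)$.

\subsection{The conjecture of Gonz\'alez and Iritani}\label{ss:conj}

In this subsection $M$ is projective, $\phi$ comes from a
$\C^\times$-action, and $J$ is the complex structure. We take for $J_E$
the complex structure of
\[
E=\bigl(M\times(\C^2\setminus\{0\})\bigr)/\C^\times.
\]
To match \S\ref{ss:seidel}, restrict to the unit sphere of a smooth
norm on $\C^2$ that depends only on $|a|,|b|$ and equals $|b|$ where
$|a|\le2|b|$. Then $\hL=\{[p,(a,b)]:p\in L,\ |a|=|b|=1\}$.

By \eqref{eq:ft}, for $t\neq0$ the map
\[
(p,v)\mapsto[p,(v,B_t(v))]
\]
is a holomorphic trivialization of $f_t^*E$. It takes $L\times S^1$ to
the boundary condition, and it respects the classes $\beta$. Thus we
have the following.
\begin{itemize}
\item[($*$)] For $t\ne0$, the fibre of $\cN_k(\beta)$ consists of
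stable sections of the trivial bundle $(M\times\D,L\times S^1)$. It is
empty unless $\beta=0$ or $\cM_1(\beta)\ne\emptyset$. For $\beta=0$ and
$k=0$ it is the regular moduli space $L$ of constant sections.
\end{itemize}

In the notation of \cite{GI}, the relation
$r(\hat\beta)=\sigma+\hat\alpha$ says that $\beta=[\sigma]+\alpha$, by
\cite[Proposition 3.6]{GI}. Rotation of the base disc identifies their
$\cM^{\rm rel}_{1,1}(\hat\alpha)$ with $\cM_{1,1}(\alpha)\times S^1$.
If $\cM_1(\beta)$ is empty, the left side of their formula is
$\delta_{\beta,0}[L\times S^1]$ \cite[Lemma 3.11]{GI}. Their conjecture
is therefore the product with $[S^1]$ of \eqref{eq:conj} below, without
the signs.

\begin{theorem}\label{thm:conj}
Suppose that $\cM_1(\beta)=\emptyset$. Suppose also that every pair
with $[\sigma]+\alpha=\beta$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\cM_{\rm S}(\sigma)=\emptyset$;
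\item[(b)] $\cM_1(\alpha)=\emptyset$;
\item[(c)] $\partial\cM_1(\alpha)=\emptyset$ and
$\ev(\cM_{\rm S}(\sigma))\cap L=\emptyset$.
\end{itemize}
Then, in $H_*(L;\Q)$,
\begin{equation}\label{eq:conj}
\delta_{\beta,0}[L]=\sum_{[\sigma]+\alpha=\beta}(-1)^{\hw(\sigma)}
\ev_{0*}\bigl[\cM_{\rm S}(\sigma)\times_M\cM_{1,1}(\alpha)\bigr]^{\rm vir}.
\end{equation}
\end{theorem}

\begin{proof}
We claim that no curve in $\cN_0(\beta)$ has a boundary node. For
$t\ne0$ this follows from ($*$). Let $t=0$. In case (a), and in case
(b) with $\alpha\ne0$, the summand of $\cZ_0(\beta)$ is empty. If
$\alpha=0$, the disc part is a single constant disc. In case (c), a
curve in $\cM_{1,1}(\alpha)$ with a boundary node must lose that node
when the interior marking is forgotten. The marking then lies on a
constant disc and maps to $L$, which (c) excludes.

The blow-up of $\cN_0(\beta)$ thus has faces only over $t=0$ and
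$t=1/2$. The proof of Proposition~\ref{prop:deg} identifies their
contributions with the two sides of \eqref{eq:conj}. Stokes' formula
gives the equality over $\R$, hence over $\Q$.

The space $\cM_{\rm S}(\sigma)$ of \cite{GI} lacks the markings over
$0$ and $\infty$. This changes neither its emptiness nor its image in
$M$. It does not change its virtual class in any neighbourhood of that
image either, since the divisor axiom is proved by pulling back
perturbations along the forgetful map.
\end{proof}

The summation in \cite[Theorem 3.20]{GI} now applies without change.
Under (i)--(iv) it gives \eqref{eq:GI} for the lift defined there, with
$\epsilon z^{\alpha_0}$ in place of $z^{\alpha_0}$ and with $q^d$ read
as $(-1)^{w(d)}z^d$.

\begin{example}
Let $M=\PP^1$, let $L$ be the equator, and take $\beta=0$. Only
$(\sigma_0,\alpha_0)$ contributes, and \eqref{eq:conj} says that
$\epsilon\,n_{\alpha_0}=1$. Changing the spin structure of $L$ reverses
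the sign of $n_{\alpha_0}$. The unsigned formula therefore fails for
one of the two spin structures.
\end{example}

\section{The exponential formula}\label{s:exp}

We return to a general loop $\phi$.

\subsection{The class $\kappa$}\label{ss:kappa}

Let $Q=[0,1]^2$, with coordinates $(r,\theta)$. Choose a smooth
$\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.
Put $\Phi_\theta=\phi_{\chi(\theta)}^{-1}$, and write $\Phi$ also for
the map $[0,1]\times L\to L$ that it defines.

Choose compatible almost complex structures $J_{r,\theta}$ equal to $J$
near the three sides $r=0$, $\theta=0$, $\theta=1$, and equal to
$\Phi_\theta^*J$ near the side $r=1$. Let $\cM^Q_{k+1}(\beta)$ be the
resulting family of moduli spaces of discs. On the first three sides
take the constant family of the data defining $\fm$. On the side $r=1$
take their pull-back by $\Phi_\theta$. These choices agree near the
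vertices, so Lemma~\ref{lem:ext} extends them over $Q$. We place the
collar of $Q$ inside $Q$, which is possible because $J_{r,\theta}$ is
constant in the normal direction near $\partial Q$.

Pushing forward to $Q\times L$ gives a curved $A_\infty$-structure
$\mathbf m$ on $\Omega(Q\times L)\widehat\otimes\Lop$. Restriction to
each side is a strict morphism. On a constant side the structure is the
$\Omega([0,1])$-multilinear extension $\fm^I$ of $\fm$, with
$\fm^I_{1,0}$ the full exterior derivative.

Let $A$ consist of the forms $a$ for which there are
$\rho(a),\tau(a)\in C$ with
\begin{equation}\label{eq:A}
\begin{gathered}
a|_{r=0}=\rho(a),\qquad a|_{\theta=0}=\rho(a),\qquad
a|_{r=1}=\Phi^*\rho(a),\\
a|_{\theta=1}=\rho(a)-dr\wedge\tau(a).
\end{gathered}
\end{equation}
Here restriction means pull-back to the side.

\begin{lemma}\label{lem:A}
The space $A$ is an $A_\infty$-subalgebra, $\rho$ is a strict morphism,
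and $\tau$ is a cocycle in $F^\hbar CC^0(A,C)$. For all $a<N$, the map
$\rho^*\colon CC^*(C,C)\to CC^*(A,C)$ is a quasi-isomorphism on
$F^a/F^N$.
\end{lemma}

\begin{proof}
The pull-back maps from $C$ to the three sides $r=0$, $\theta=0$, $r=1$
are strict morphisms. On the side $\theta=1$, the space
$C\oplus dr\wedge C$ is closed under $\fm^I$. So $A$ is a subalgebra,
and both $\rho$ and $\rho-dr\wedge\tau$ are strict morphisms. The
$dr$-component of the latter statement is
$\fm\{\tau\}+\tau\{\mathbf m\}=0$.

Forms on the sides that agree at the vertices extend over $Q\times L$,
so $\rho$ is onto. Work at energy zero. The kernel of $\rho$ contains
$\Omega(Q\times L,\partial Q\times L)$, with quotient
$dr\wedge\Omega(L)$. By Stokes' formula, the connecting homomorphism
followed by integration over $Q$ is $\pm\mathrm{id}$ on $H^*(L)$.
Integration over $Q$ is the Thom isomorphism, so the kernel is acyclic.

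Thus $\rho$ is a quasi-isomorphism for $d$. By the K\"unneth theorem,
$\rho^*$ is a quasi-isomorphism on each graded piece of the weight
filtration. Modulo $F^N$, any cochain lies in a subcomplex with
finitely many weights. Induction on these weights finishes the proof.
\end{proof}

\begin{definition}\label{def:kappa}
We let $\kappa(\phi)$ be the class of a cocycle
$\kappa\in F^\hbar CC^0(C,C)$ such that $\rho^*\kappa$ is cohomologous
to $\tau$ in $F^\hbar$.
\end{definition}

Since $\kappa\in F^\hbar$, the series $\exp\kappa(\phi)$ converges.

\begin{remark}
Let $a\in A$ be a closed form of energy zero. Its fibre integral over
$\partial Q$ is exact. By \eqref{eq:A}, $\tau(a)$ is then cohomologous
to minus the fibre integral of $\Phi^*\rho(a)$. So the leading term
$\kappa_{1,0}$ acts on $H^*(L)$ by integration along the orbits of
$\phi$.
\end{remark}

\subsection{Untwisting}

\begin{theorem}\label{thm:main}
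For any choices in \S\ref{ss:kappa}, we have $\fq(S)=\exp\kappa(\phi)$
in $HH^0(C)$.
\end{theorem}

\begin{proof}
\emph{The family.} Let $G$ be the group of Hamiltonian diffeomorphisms
preserving $L$. The bundle $f_{1/2}^*E$ over $\D$ has structure group
$G$ and is trivial. Along $\partial\D$ it is also trivialized by the
chart $M\times\C$ of $E$. The function $f_{1/2}$ has one simple pole,
around which its argument winds once negatively. Hence the transition
from a global trivialization to the chart is a loop in $G$ homotopic to
$\phi^{-1}$. After changing the global trivialization, we may assume
that the transition at $v=e^{2\pi i\theta}$ is exactly $\Phi_\theta$.

In this trivialization $J_E$ pulls back to an almost complex structure
$J_1$ on $M\times\D$. Its restriction to the fibre over
$e^{2\pi i\theta}$ is $\Phi_\theta^*J=J_{1,\theta}$. Let $J_0$ be the
product structure. Join $J_0$ to $J_1$ by a path $J_r$, constant near
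its ends, such that the projection to $\D$ is holomorphic, the fibres
are compatible with $\omega$, and the boundary fibres carry
$J_{r,\theta}$. Such a path exists because the space of pointwise
choices is contractible. Extend $J_r$ to $M\times\PP^1$, where it is
tamed by $\omega+K'\omega_{\PP^1}$ for large $K'$.

Let $\cP_k(\beta)$ be the space of pairs consisting of $r\in[0,1]$ and
a stable $J_r$-holomorphic section $(u,v)$ of class $\beta$. The
boundary lies on $L\times S^1$, and the markings satisfy $v(x_0)=1$,
$v(y_0)=0$ and $v(y_\infty)=1/2$. The ends $r=0$ and $r=1$ are the
spaces that define $P^{\rm id}$ and $P^\phi$.

Write $v(x_j)=e^{2\pi i\theta_j}$ with
$0\le\theta_1\le\dots\le\theta_k\le1$. If $x_j$ lies on a bubble that
carries $x_0$, then $\theta_j=0$ when $x_j$ precedes the node leading
to the main component, and $\theta_j=1$ when it follows that node. Each
$\theta_j$ is a smooth function of the domain. We get maps
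\[
\ev_j=(r,\theta_j,u(x_j))\colon\cP_k(\beta)\to Q\times L
\qquad(1\le j\le k).
\]
Apart from the two ends, the faces of $\cP_k(\beta)$ are
\begin{equation}\label{eq:Pfaces}
\cP_{k_1}(\beta_1)\times_{Q\times L}\cM^Q_{k_2+1}(\beta_2)
\quad\text{and}\quad
\cM_{k_1+1}(\beta_1)\times_L\cP_{k_2}(\beta_2).
\end{equation}
Put the fibre product data on these faces, and the data of
\S\ref{s:deg} on the ends. They agree on the corners. Indeed, the data
on $\cM^Q$ are constant over $\theta=0$, $\theta=1$ and $r=0$. Over
$r=1$ they are the constant data of \S\ref{s:deg} written in the new
trivialization. Extend by Lemma~\ref{lem:ext}.

\emph{The differential equation.} Pull back forms in $A$ by the
$\ev_j$ and push forward by $(r,u(x_0))$. This defines a cochain with
values in $\Omega([0,1]\times L)$, which we write as
\[
\mathbf p=P_r+dr\wedge H_r,\qquad
P_r\in CC^0(A,C),\quad H_r\in CC^{-1}(A,C).
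\]
The conditions \eqref{eq:A} on $r=0$ and $r=1$ give
\begin{equation}\label{eq:ends}
P_0=\rho^*P^{\rm id},\qquad P_1=\rho^*P^\phi.
\end{equation}

Apply (K2). The first faces in \eqref{eq:Pfaces} give
$\mathbf p\{\mathbf m\}$. On the second faces, the inputs before the
node are restricted to $\theta=0$ and those after it to $\theta=1$.
With $\rho'=\rho-dr\wedge\tau$, we get
\[
\sum\pm\,\fm^I\bigl(\rho a_1,\dots,\rho a_i,\,
\mathbf p(a_{i+1},\dots,a_j),\,\rho'a_{j+1},\dots,\rho'a_k\bigr)
+\mathbf p\{\mathbf m\}(a_1,\dots,a_k)=0,
\]
where the signs are Koszul signs.

Take the coefficient of $dr$. The exterior derivative contributes
$\partial_rP_r$. The terms containing $H_r$ contribute
$-\fm\{H_r\}+H_r\{\mathbf m\}=-\delta H_r$. In the remaining terms
exactly one $\rho'$ contributes $-dr\wedge\tau$. Both $\fm$ and $P_r$
are odd for the shifted degree, so moving $dr$ past the two of them
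produces no sign. These terms give $-\fm\{P_r,\tau\}$. Therefore
\begin{equation}\label{eq:ode}
\partial_rP_r=P_r\cup\tau+\delta H_r.
\end{equation}

\emph{Integration.} Put $R(g)=g\cup\tau$. By Lemma~\ref{lem:A}, $R$
commutes with $\delta$ and raises weight by at least $\hbar$. So
$e^{rR}$ is a finite sum on $F^{-c}/F^N$. Equation \eqref{eq:ode}
becomes $\partial_r(e^{-rR}P_r)=\delta(e^{-rR}H_r)$, and hence
\[
P_1=e^RP_0+\delta\int_0^1e^{(1-r)R}H_r\,dr.
\]
By \eqref{eq:ends} and Lemma~\ref{lem:A},
$[P^\phi]=[P^{\rm id}]\cup\exp\kappa(\phi)$. By
Proposition~\ref{prop:deg}, $[P^\phi]=[\fq(S)]$ and
$[P^{\rm id}]=[\fq(1)]$, which is the unit.
\end{proof}

Together with \eqref{eq:eps}, this proves Theorem~\ref{thm:A}. For any
weak bounding cochain $b$, it follows that the image of $S$ in
$HF^*(L,b)$ is the exponential of the image of $\kappa(\phi)$.

\subsection{Circle actions}

Let $\phi$ be a circle action generated by a vector field $\xi$, and
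let $J$ be invariant. We can then take $J_{r,\theta}=J$.

\begin{corollary}\label{cor:HF}
If {\rm(i)} holds, then $\tS$ maps to $\epsilon z^{\alpha_0}\cdot1$ in
$HF^*(L)$.
\end{corollary}

\begin{proof}
The structures $\fm$ and $\mathbf m$ involve only $\beta=0$ and classes
with $\mu(\beta)\ge2$. So $\kappa(\phi)$ has a normalized
representative involving only such classes. Its length zero term
$\kappa_{0,\beta}$ is a form of degree $-\mu(\beta)$, and so vanishes
for $\beta\ne0$. Also $\kappa_{0,0}=0$. Thus $\kappa(\phi)$ maps to
zero, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proposition}\label{prop:inv}
Suppose that $\fm$ is defined by equivariant obstruction spaces and
invariant multisections. Let $C^{\rm inv}\subset C$ be the
quasi-isomorphic subalgebra of invariant forms. Then $\kappa(\phi)$ can
be chosen to restrict to the class of the contraction $\iota_\xi$ in
$CC^0(C^{\rm inv},C)$.
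\end{proposition}

\begin{proof}
The data are unchanged by pull-back under $\Phi_\theta$, so we may use
the constant family over all of $Q$. Put
$\Psi(r,\theta,p)=\phi_{-r\chi(\theta)}(p)$. The map
$(r,\theta,p)\mapsto(r,\theta,\Psi(r,\theta,p))$ lifts to an
automorphism of this family. Hence $\Psi^*$ is a strict morphism from
$C$ to the forms on $Q\times L$. For invariant $a$,
\[
\Psi^*a=a-d\bigl(r\chi(\theta)\bigr)\wedge\iota_\xi a.
\]
This form satisfies \eqref{eq:A}, with $\rho(\Psi^*a)=a$ and
$\tau(\Psi^*a)=\iota_\xi a$. Now pull back the relation
$[\rho^*\kappa]=[\tau]$ along $\Psi^*$.
\end{proof}

\section{Potential functions}

\subsection{The semi-positive case}

We work in the setting of \S\ref{ss:conj}, without assuming that $M$ is
simply connected. As in \cite{GI}, $\Jac(W)$ is the quotient of $\Lop$
by the ideal generated by $\langle e,dW\rangle$ for $e\in H^1(L)$.

\begin{theorem}\label{thm:KS}
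Assume {\rm(i)--(iii)}. Then $\tS^{(2)}$ has a lift
$\hS^{(2)}\in H^2(M,L;\Q)\widehat\otimes\Lop$ such that
\[
\epsilon z^{\alpha_0}=\langle\hS^{(2)},dW\rangle+\tS^{(0)}
\quad\text{in }\Lop.
\]
In particular $\KS(\tS)=\epsilon[z^{\alpha_0}]$.
\end{theorem}

\begin{proof}
By (ii) and (iii), $\cM_{\rm S}(\sigma)$ is empty unless
$\mu([\sigma])\ge-2$ \cite[\S3.3]{GI}. So $S=S^{(0)}+S^{(2)}$, where
$S^{(0)}$ is a scalar and $S^{(2)}$ is a closed $2$-form whose
coefficients have Maslov index $-2$. By (i) and ($*$), $P^\phi$ has no
terms of negative Maslov index, and its length zero part is $1$.
Moreover $\cN_k(\beta)$ is empty when $\mu(\beta)<-2$.

Take $\eta$ from Proposition~\ref{prop:deg}. It has degree $-1$ and no
terms of Maslov index below $-2$. So $\eta_0$ is a $1$-form,
$\eta_1(1)$ is a function, and $\eta_2(1,1)=0$. The first two have
Maslov index $-2$.

Consider $\fq(S)-P^\phi=\delta\eta$. Its part of length zero and Maslov
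index $-2$ says that $S^{(2)}|_L=d\eta_0$. By the relative Poincar\'e
lemma, $\eta_0$ extends to a $1$-form $\lambda$ on $M$ such that
$\gamma=S^{(2)}-d\lambda$ vanishes on a fixed tubular neighbourhood of
$L$. Replace $S^{(2)}$ by $\gamma$ and $\eta$ by $\eta-\fq(\lambda)$.
Then $\eta_0=0$.

Next evaluate the part of Maslov index $-2$ on the inputs $(1,1)$. The
left side vanishes because $\gamma|_L=0$. The right side is
\[
\fm_{2,0}(\eta_1(1),1)+\fm_{2,0}(1,\eta_1(1))-\eta_1(1)=\eta_1(1).
\]
So $\eta_1(1)=0$. Since $\fm_0$ is a multiple of $1$, the length zero
part of $\delta\eta$ now vanishes. Thus $\fq(\gamma)_0+S^{(0)}=1$.

For degree reasons, only classes $\alpha$ with $\mu(\alpha)=2$
contribute to $\fq(\gamma)_0$. For these,
$\fq(\gamma)_{0,\alpha}=\langle\gamma,\alpha\rangle n_\alpha$ by the
divisor axiom \cite[Lemma 3.15]{GI}. We have found a lift $[\gamma]$ of
$S^{(2)}$ with
\[
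\langle[\gamma],dW\rangle+S^{(0)}=1
\]
up to any prescribed area $N$.

This lift is supported on the classes $[\sigma]$ with
$\cM_{\rm S}(\sigma)\neq\emptyset$, a set independent of $N$. For each
$N$, the lifts with this support that solve the equation up to area $N$
form a non-empty finite-dimensional affine space defined over $\Q$. An
inverse limit of such spaces is non-empty, so there is a rational
solution to all orders. Multiply it by $\epsilon z^{\alpha_0}$ and use
\eqref{eq:eps}.
\end{proof}

\subsection{Toric manifolds}

Let $X$ be a compact toric manifold with torus $T$. Let $L=L(u)$ be the
fibre over an interior point $u$ of the moment polytope, with its
standard spin structure. We recall three results of Fukaya-Oh-Ohta-Ono.
\begin{itemize}
\item[(T1)] The algebra $C$ can be defined by $T$-equivariant
obstruction spaces and invariant multisections. It is strictly unital
and $\fm_0$ is a multiple of $1$. The potential $W$ is defined without
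any positivity, and $\fm_1(e)=\pm\langle e,dW\rangle\cdot1$ for each
invariant $1$-form $e$ \cite[\S11]{T1}.
\item[(T2)] The toric strata $D$ span $H^*(X)$. Invariant data on
$D\times_X\cM_{k+1,1}(\beta)$ define a normalized cocycle whose length
zero part is a multiple of $1$. That multiple defines $\ks(D)$. Neither
$W$ nor $\ks$ depends on $u$ \cite{T2,T3}.
\item[(T3)] Let $\Jac(W)$ now denote the Jacobian ring of \cite{T3},
the quotient by the closure of the Jacobian ideal. Then $\ks$ is an
isomorphism from $QH(X)$ to $\Jac(W)$ over the Novikov ring. Over the
complex Novikov field, $\Jac(W)$ is the product of its
finite-dimensional local rings at the critical points of $W$. Each of
these points lies over an interior point of the polytope
\cite[Chapter 1]{T3}.
\end{itemize}

The cocycle in (T2) represents the image under $\fq$ of the class dual
to $D$. To see this, choose data on $\cM_{k+1,1}(\beta)$ for which the
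output and interior evaluations are jointly submersive. Then $\fq$ is a
chain map on currents, and it can be applied to the current of
integration over $D$. Lemma~\ref{lem:ext}, applied to
$[0,1]\times(D\times_X\cM_{k+1,1}(\beta))$, compares the result with
the invariant data.

\begin{theorem}\label{thm:toric}
For every compact toric manifold and every toric divisor $D_j$, we have
$\ks(\tS_j)=[z_j]$.
\end{theorem}

\begin{proof}
Let $\phi$ be the rotation with maximal fixed component $D_j$. Its
maximal disc is the basic disc meeting $D_j$, so $z^{\alpha_0}=z_j$.
The invariant trivialization of $TL$ extends over $E_L$. Hence $\hw=0$
and $\epsilon=1$.

By (T1), Proposition~\ref{prop:inv} applies. The cochain $\iota_\xi$ is
normalized and has no length zero part, so $\kappa(\phi)$ maps to zero
in $HF^*(L)$. By Theorem~\ref{thm:main} and (T2), up to any prescribed
area we have
\begin{equation}\label{eq:toric}
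\bigl(\ks(\tS_j)-z_j\bigr)\cdot1=\fm_1(a)
\end{equation}
for some $a\in C$. Since $\fm_1$ is $T$-equivariant, we may average and
assume that $a$ is $T$-invariant.

Let $I\subset\Lop$ be the closure of the ideal generated by the
$\langle e,dW\rangle$. Because $\fm_0$ is a multiple of the strict
unit, $\fm_1$ is a derivation of $\fm_2$. Because $\fm_2$ deforms the
wedge product, the unit and the invariant $1$-forms topologically
generate the invariant forms under $\fm_2$. By (T1), $\fm_1$ therefore
vanishes modulo $I$ on all invariant forms. As \eqref{eq:toric} holds
to every order, $\ks(\tS_j)-z_j\in I$.

This holds for every interior point $u$. Consider a critical point of
$W$ lying over $u$. In the coordinates centred at $L(u)$, each
coordinate function is, in the local ring at that point, a scalar of
norm one plus a nilpotent element. Its integer powers are therefore
bounded. So $\Lop$ maps continuously to the local ring, and the map
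kills $I$. Hence $\ks(\tS_j)-z_j$ vanishes in every local factor in
(T3), and thus over the Novikov field. Finally $\Jac(W)\cong QH(X)$ is
torsion free, so the identity holds over the Novikov ring.
\end{proof}

\end{document}
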